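\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\OF}{{\mathcal O_F}}

\begin{document}

\title[Universal lattices of rank 7: a short proof]
{Universal lattices of rank 7 over real quadratic fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kim, Kim and Park that a positive
definite universal lattice over a real quadratic field of large discriminant
has rank at least $8$. The proof treats classic and non-classic lattices
together, and it uses neither determinant expansions nor the 15- and
290-Theorems. It also lowers the known bounds on the discriminant.
\end{abstract}

\maketitle

\section{Introduction}

Let $\OF$ be the ring of integers of a totally real number field $F$, and let
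$\mathcal O_F^+$ be the set of its totally positive elements. By a {\it
quadratic $\OF$-lattice} of rank $n$ we mean a finitely generated
$\OF$-module $L$ spanning an $n$-dimensional quadratic space $(V,Q)$ over $F$,
with $Q(L)\subseteq\OF$. We write $B$ for the symmetric bilinear form with
$B(x,x)=Q(x)$, and call $L$ {\it classic} if $B(L,L)\subseteq\OF$. The lattice
is {\it positive definite} if $Q(L\setminus\{0\})\subseteq\mathcal O_F^+$, and
{\it universal} if these two sets are equal.

Over $\Z$, the least rank of a universal lattice is $4$, and universality is
decided by the {\it 15-Theorem} of Conway and Schneeberger \cite{Bh} and the
{\it 290-Theorem} of Bhargava and Hanke \cite{BH}. Over real quadratic fields
the least rank varies. Chan, M.-H. Kim and Raghavan \cite{CKR} showed that
classic universal forms of rank $3$ exist only over $\Q(\sqrt2)$, $\Q(\sqrt3)$
and $\Q(\sqrt5)$, while Blomer and Kala \cite{BK} showed that the rank needed
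can be arbitrarily large. B. M. Kim found infinitely many real quadratic fields
with a universal form of rank $8$ \cite{Kim8}, and proved that only finitely
many have a diagonal one of rank $7$ \cite{Kim7}.

B. M. Kim, M.-H. Kim and Park \cite{KKP} removed the word ``diagonal''. They
proved that a real quadratic field has no universal lattice of rank $7$ once
its discriminant exceeds an explicit constant, which is about
$8.7\cdot10^{26}$ for classic lattices and $3.3\cdot10^{47}$ for non-classic
ones. They choose two sets of four vectors by means of the 15- or 290-Theorem,
and prove them independent by expanding Gram determinants, of size up to $8$,
in powers of the square root of the discriminant. Kala, Kr\'asensk\'y, Park,
Yatsyna and \.Zmija \cite{KKPYZ} chose the vectors by local arguments instead.
Through a longer series of estimates they lowered the constants to
$4.41\cdot10^8$ and about $6.3\cdot10^{13}$. Their results also cover lattices
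representing all totally positive multiples of a fixed integer, which we do not
consider.

In this paper we prove the theorem of \cite{KKP}, for all lattices at once,
with the constant $10^{24}$ (Theorem \ref{main}). Write $\OF=\Z+\Z\omega_d$,
and let $q(x)$ be the coefficient of $\omega_d$ in $Q(x)$. The rational
quadratic form $q$ takes negative values on every $F$-line, so a $\Q$-subspace
on which $q\ge0$ has dimension at most the rank of $L$. It is therefore enough
to find such a subspace of dimension $8$, and no independence over $F$ has to
be checked. The only estimate needed is that an integral symmetric matrix of
small size and trace cannot have all its eigenvalues above a tiny negative
number unless they are all non-negative. Rescaling this matrix lowers the
constant to $2\cdot10^{11}$, and to $2\cdot10^7$ for classic lattices
(Theorem \ref{sharp}).

The elements that we represent, and the plan of finding four dimensions twice,
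are taken from \cite{KKP}. Lemma \ref{four} is an escalation in the sense of
\cite{Bh}, carried out with local obstructions as in \cite{KKPYZ}. The form $q$
is a Scharlau transfer of $Q$, and Lemma \ref{dim} is an elementary version of
the standard fact that this transfer has signature $(n,n)$; see \cite{Sch}.
Positive definite trace forms have been used to bound ranks, for instance by
Yatsyna \cite{Y}. What we add is the use of the indefinite form $q$, together
with Lemma \ref{pos}, in place of the determinant estimates.

\section{Lemmas}

We use two standard facts on non-degenerate ternary quadratic forms over $\Q$
(see \cite[Chapters III and IV]{Se}). By Hilbert reciprocity, a positive
definite one is anisotropic over $\Q_p$ for some prime $p$. If $p$ is odd, one
with $p$-integral coefficients and $p$-adic unit determinant is isotropic over
$\Q_p$.

\begin{lem}\label{four}
Let $f$ be a quadratic form on a $\Q$-vector space, and let
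$x_1,\dots,x_{115}$ be vectors with $f(x_k)=k$. Suppose that $f$ is integer
valued on their $\Z$-span, and that $f\ge0$ on the $\Q$-span of any four of
them. Then their $\Q$-span has a $4$-dimensional subspace on which $f$ is
positive definite.
\end{lem}

\begin{proof}
Let $X$ be a positive definite subspace spanned by at most three of the $x_i$,
and suppose that $k\le115$ is a positive integer not in $f(X)$. Write $x_k=y+z$
with $y\in X$ and $z\perp X$. Then $f(z)=k-f(y)\ne0$, so $f(z)>0$ by
hypothesis. Hence $X+\Q x_k=X\perp\Q z$ is positive definite of dimension
$\dim X+1$. We take this step three times, starting from $X_1=\Q x_1$.

Since $2\notin f(X_1)$, the plane $X_2=X_1+\Q x_2$ is positive definite. Thus
\[
4f(sx_1+tx_2)=(2s+at)^2-(a^2-8)t^2\quad\text{for some } a\in\{0,\pm1,\pm2\}.
\]
Put $h=5$ if $a=0$, and $h=3$ otherwise. Then $a^2-8\equiv2$ is a non-residue
modulo $h$, so the non-zero values of $f$ on $X_2$ have even $h$-adic order.
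Hence $h\notin f(X_2)$, and $X_3=X_2+\Q x_h$ is positive definite of
dimension $3$.

The matrix of the bilinear form $f(x+y)-f(x)-f(y)$ in the basis $x_1,x_2,x_h$
is integral and symmetric with diagonal $2,4,2h$. Its determinant is therefore
an even number $2D$, and $1\le D\le40$ by Hadamard's inequality. The quadratic
space $X_3$ has determinant $D$ up to squares. By the two facts above, it is
anisotropic over $\Q_p$ for some prime $p\mid 2D$, and so $p\le37$.

Every square class of $\Q_p^\times$ contains a positive integer $k\le115$.
Indeed, the classes are those of $1,3,5,7,2,6,10,14$ if $p=2$. If $p$ is odd,
they are those of $1,g,p,gp$ for a non-residue $g$, and we may take $g=3$ for
$p=7,17,31$, $g=5$ for $p=23$, and $g=2$ for the other $p\le37$. Choose $k$ in
the class of $-D$. If $k=f(y)$ with $y\in X_3$, then the orthogonal complement
of $y$ in $X_3$ is a plane whose determinant is $-1$ up to squares in $\Q_p$.
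Such a plane is isotropic over $\Q_p$, a contradiction. So $k\notin f(X_3)$,
and $X_3+\Q x_k$ is the required subspace.
\end{proof}

For the rest of the paper, $F=\Q(\sqrt d)\subset\mathbb R$ with $d>1$
square-free, and a bar denotes conjugation in $F$. We put
$\omega_d=(1+\sqrt d)/2$ if $d\equiv1\pmod4$, and $\omega_d=\sqrt d$ otherwise.
Then $\OF=\Z+\Z\omega_d$, and $\omega_d-\overline{\omega_d}=\sqrt{\Delta_d}$,
where $\Delta_d$ is the discriminant of $F$.

Let $L$ be a positive definite $\OF$-lattice of rank $n$, and view $V=FL$ as a
$\Q$-vector space of dimension $2n$. For $x,y\in V$ define
\[
q(x):=\frac{Q(x)-\overline{Q(x)}}{\sqrt{\Delta_d}},\qquad
b(x,y):=q(x+y)-q(x)-q(y).
\]
As $q(x)$ is the coefficient of $\omega_d$ in $Q(x)$, the map $q$ is a
quadratic form over $\Q$. Both $q$ and $b$ are integer valued on $L$, whether
or not $L$ is classic.

\begin{lem}\label{dim}
If $q\ge0$ on a $\Q$-subspace $W$ of $V$, then $\dim_\Q W\le n$.
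\end{lem}

\begin{proof}
The space $W\cap\sqrt d\,W$ is stable under multiplication by $\sqrt d$.
Suppose that it contains some $x\ne0$. Then for all $t\in\Q$ we have
$(t-\sqrt d)x\in W$, and hence
\[
(t-\sqrt d)^2\,Q(x)\ \ge\ (t+\sqrt d)^2\,\overline{Q(x)}.
\]
Since $\overline{Q(x)}>0$, this fails for $t$ close to $\sqrt d$. So
$W\cap\sqrt d\,W=0$, which gives $2\dim_\Q W\le\dim_\Q V=2n$.
\end{proof}

\begin{lem}\label{pos}
Let $\Delta_d>10^{24}$, and let $x_1,\dots,x_r\in L$, where $r\le4$, satisfy
$q(x_i)\le115$ and $\overline{Q(x_i)}\le115$. Then $q\ge0$ on
$\Q x_1+\dots+\Q x_r$.
\end{lem}

\begin{proof}
We must show that the integral symmetric matrix $A=(b(x_i,x_j))$ has no
negative eigenvalue. We have
\[
A=\frac{G-\overline G}{\sqrt{\Delta_d}},\qquad\text{where } G=(2B(x_i,x_j)).
\]
The real matrices $G$ and $\overline G$ are positive semi-definite, and
$\operatorname{tr}\overline G\le920$. So every eigenvalue of $A$ is at least
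$-920/\sqrt{\Delta_d}>-10^{-9}$. Since $\operatorname{tr}A\le920$, every
eigenvalue is also less than $10^3$. If one of them were negative, the product
of the non-zero eigenvalues would have absolute value less than
$10^{-9}\cdot(10^3)^3=1$. But this product is, up to sign, a non-zero
coefficient of $\det(tI-A)\in\Z[t]$.
\end{proof}

\section{Main Theorem}

We now combine the three lemmas. The following statement contains Theorems 3.1
and 3.2 of \cite{KKP}, and its conclusion is best possible by \cite{Kim8}.

\begin{thm}\label{main}
If $\Delta_d>10^{24}$, then every positive definite universal $\OF$-lattice,
classic or not, has rank at least $8$.
\end{thm}

\begin{proof}
Let $L$ be such a lattice. For $k\ge1$, the conjugate of
$\alpha_k:=k\omega_d-\lfloor k\overline{\omega_d}\rfloor$ lies in $(0,1)$, and
$\alpha_k=\overline{\alpha_k}+k\sqrt{\Delta_d}$. So
$\alpha_k\in\mathcal O_F^+$. For $1\le k\le115$ choose $u_k,v_k\in L$ with
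\[
Q(u_k)=k,\qquad Q(v_k)=\alpha_k .
\]
Then $q(u_k)=0$ and $q(v_k)=k$. By Lemma \ref{pos}, $q\ge0$ on the $\Q$-span of
any four of these $230$ vectors. In particular, if $x$ is any one of them, then
\[
q(x+tu_k)=q(x)+t\,b(x,u_k)\ge0\quad\text{for all } t\in\Q,
\]
so $b(x,u_k)=0$. Thus $q$ vanishes on the $\Q$-span $U$ of the $u_k$, and
$b(v_k,U)=0$ for all $k$.

As $q$ vanishes on $U$, the restriction $Q|_U$ is a positive definite rational
quadratic form, integer valued on $L\cap U$. Lemma \ref{four}, applied to
$Q|_U$ and the $u_k$, gives $\dim_\Q U\ge4$. Applied to $q$ and the $v_k$, it
gives a $4$-dimensional subspace $X$ of the $\Q$-span of the $v_k$ on which $q$
is positive definite. Then $U\cap X=0$, and $q(u+x)=q(x)\ge0$ for all $u\in U$
and $x\in X$. By Lemma \ref{dim}, the rank of $L$ is at least
$\dim_\Q(U\oplus X)\ge8$.
\end{proof}

This completes the proof of the theorem of \cite{KKP}. With a little more care
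in Lemma \ref{pos}, the same argument improves on the rank $7$ bounds of
\cite[Theorem 1.2]{KKPYZ} for universal lattices.

\begin{thm}\label{sharp}
The conclusion of Theorem \ref{main} holds for $\Delta_d>2\cdot10^{11}$. For
classic lattices it holds for $\Delta_d>2\cdot10^7$.
\end{thm}

\begin{proof}
The hypothesis on $\Delta_d$ was used only to obtain $q\ge0$ on the span of two
of the vectors $u_k,v_k$ and, within Lemma \ref{four}, on the span of
$v_1,v_2,v_h,v_k$ with $h\in\{3,5\}$. Let $x_1,\dots,x_r$ be such a list, with
$r=2$ or $4$. Put $m_i=k$ if $x_i$ is $u_k$ or $v_k$, so that $q(x_i)\le m_i$
and $\overline{Q(x_i)}\le m_i$. With $A$ and $G$ as in Lemma \ref{pos}, let
\[
M=\operatorname{diag}(2m_1,\dots,2m_r),\qquad C=M^{-1/2}AM^{-1/2}.
\]
It suffices to show that $C$ has no negative eigenvalue.

Both $C$ and $M^{-1/2}\,\overline G\,M^{-1/2}$ have trace at most $r$. So the
eigenvalues of $C$ are at least $-\varepsilon$, where
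$\varepsilon=r/\sqrt{\Delta_d}<10^{-3}$. Suppose that one of them is negative.
The positive ones then have sum less than $r+0.01$, and hence product less than
$r+1$ by the inequality of arithmetic and geometric means. So the product $P$
of the non-zero eigenvalues satisfies $|P|<(r+1)\varepsilon$. On the other
hand, $\pm P$ is a non-zero coefficient of
\begin{equation}\label{char}
\det(tI-C)=\det(tM-A)/\det M,
\end{equation}
so $|P|\ge1/\det M$. Therefore
\[
\sqrt{\Delta_d}<r(r+1)\det M
\le\max\{6\cdot230^2,\ 20\cdot2\cdot4\cdot10\cdot230\}=368000,
\]
which is impossible if $\Delta_d>2\cdot10^{11}$.

Now let $L$ be classic. In both applications of Lemma \ref{four}, the
$3\times3$ matrix of determinant $2D$ has even entries. So $4\mid D$, which
gives $p\le7$ and $k\le21$, and we may run the whole proof with the vectors
$u_k,v_k$ for $k\le21$ only. Moreover, $A/2$ is integral, so we may replace $A$
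and $M$ by $A/2$ and $M/2$ in \eqref{char}. A negative eigenvalue would now give
\[
\sqrt{\Delta_d}<r(r+1)\,m_1\cdots m_r
\le\max\{6\cdot21^2,\ 20\cdot1\cdot2\cdot5\cdot21\}=4200,
\]
which is impossible if $\Delta_d>2\cdot10^7$.
\end{proof}

\end{document}
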